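\documentclass[12pt,british]{article}
\usepackage{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\Zh}{\mathbb Z[\tfrac12]}
\newcommand{\Zp}{\widehat{\mathbb Z}_p}
\newcommand{\St}[1][2]{\mathbb S^{#1}}
\newcommand{\rp}{\mathbb RP^2}
\newcommand{\bK}{\mathbf K}
\newcommand{\bW}{\mathbf W}
\newcommand{\rr}{\mathfrak r}
\newcommand{\wt}{\widetilde}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}

\newtheoremstyle{thmm}{}{}{\itshape}{}{\scshape}{.}{ }{}
\theoremstyle{thmm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
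\newtheoremstyle{remm}{}{}{}{}{\scshape}{.}{ }{}
\theoremstyle{remm}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The lower algebraic $K$-theory of the braid groups of the projective plane and the sphere, away from the prime $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
\emph{For all $n\geq 3$, we determine the Whitehead group, the reduced projective class group and the group $K_{-1}$ of the full braid groups $B_n(\rp)$ and $B_n(\St)$, modulo their $2$-primary torsion. The answer consists of a free Abelian group of explicit rank, a finite group given in terms of the class groups of cyclic group rings, and a summand coming from the infinite virtually cyclic subgroups. In degrees $0$ and $1$, this summand is a countably infinite sum of copies of each $\Z_{p^j}$ for which $p$ is odd and $p^{j+1}$ is a proper divisor of $n$ or $n-1$ (or of $n-2$, in the case of the sphere).}
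\end{abstract}

\section{Introduction}\label{sec:intro}

Given a surface $M$, let $D_n(M)$ be the space of its $n$-point subsets. The fundamental group of $D_n(M)$ is the \emph{braid group} $B_n(M)$, and the braids with trivial permutation form the \emph{pure braid group} $P_n(M)$. Torsion occurs only if $M$ is the sphere $\St$ or the projective plane $\rp$. Throughout, $M$ is one of these two surfaces, $n\geq3$, and $G=B_n(M)$.

For a group $H$, write $\Wh_1(H)=\Wh(H)$, $\Wh_0(H)=\wt K_0(\Z H)$, and $\Wh_q(H)=K_q(\Z H)$ if $q<0$. The group $G$ satisfies the Farrell--Jones Conjecture (see~\cite{FJ,JM,BB}), so these groups are assembled from those of its virtually cyclic subgroups, and they vanish for $q\leq-2$. By~\cite{Ba}, there is a splitting
\begin{equation}\label{eq:split}
\Wh_q(G)\cong \Wh_q^{\mathrm{fin}}(G)\oplus \Nil_q(G).
\end{equation}
The first summand comes from the finite subgroups, and is finitely generated for $q\leq 1$. The second is the relative term for the families of finite and of virtually cyclic subgroups.

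A question of Prassidis about these $K$-groups led Gon\c{c}alves and Guaschi to classify the virtually cyclic subgroups of $P_n(\rp)$~\cite{GG1}. They also classified the finite subgroups of the full braid groups~\cite{GG2,GG3,GG5} and, with finitely many exceptions, the virtually cyclic subgroups of $B_n(\St)$~\cite{GG4}. The lower $K$-theory of the pure braid groups was obtained by Juan-Pineda and Mill\'an-L\'opez~\cite{JM}. For the infinite full braid groups, the published computations that we know of are those of $B_4(\St)$~\cite{GJM} and $B_3(\rp)$~\cite{GJ}, which are both amalgamated products of finite groups. In this paper we treat every $n$, and we determine everything except the $2$-primary torsion. The main difficulties lie at the primes that divide the orders of the finite subgroups.

We need some notation. Let $\Z_N$ be the cyclic group of order $N$, and for $N$ even let $\mathcal C_N$ be the odd part of the finite group $\wt K_0(\Z[\Z_N])$. Let $m'$ denote the odd part of an integer $m$. We shall use the following quotients:
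\begin{equation}\label{eq:CD}
\overline{\mathcal C}_{4h}=\mathcal C_{4h}/\ind \mathcal C_{2h'},\qquad
\mathcal D_N=\mathcal C_N\Big/\sum_{\ell\mid N/2}\Bigl(\ind \mathcal C_{N/\ell}+g\cdot \ind K_{-1}(\Z[\Z_{N/\ell}])\Bigr).
\end{equation}
Here $\ell$ is prime, $\ind$ is induction, $g$ is a generator of $\Z_N$ regarded as an element of $K_1$, and products are projected to $\mathcal C_N$. A superscript $\pm$ denotes an eigenspace for the inversion of $\Z_N$. Let $\gamma(d)$ and $\gamma^+(d)$ be the numbers of primes dividing $d$ in $\Q(\zeta_d)$ and in its maximal real subfield. Summing over the (at most two) integers $d\geq3$ for which $\operatorname{lcm}(d,2)=N$, set
\[
w_N=\sum_d\Bigl(\frac{\varphi(d)}2-1\Bigr),\qquad \kappa_N^+=\sum_d(\gamma^+(d)-1),\qquad \kappa_N^-=\sum_d(\gamma(d)-\gamma^+(d)).
\]
Finally, let $I=\{n,n-1\}$ if $M=\rp$, and $I=\{n,n-1,n-2\}$ if $M=\St$.

The contribution of the infinite virtually cyclic subgroups is as follows.

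\begin{thm}\label{th:nil}
Let $\mathcal N$ be the direct sum of countably infinitely many copies of each group $\Z_{p^j}$ such that $p$ is an odd prime, $j\geq1$, and $p^{j+1}$ is a proper divisor of an element of $I$. Then
\[
\Nil_0(G)[\tfrac12]\cong\Nil_1(G)[\tfrac12]\cong\mathcal N,
\]
and $\Nil_q(G)[\frac12]=0$ for $q<0$.
\end{thm}

We may now state the two main results. We write $A\doteq B$ if the quotient of $A$ by its $2$-primary torsion subgroup is isomorphic to $B$, and $x_+=\max(x,0)$.

\begin{thm}\label{th:rp}
Let $G=B_n(\rp)$. Let $(a,b)$ run over the $n+1$ pairs of non-negative integers for which $2a+b\in I$, and write $h=\gcd(a,b)$. Then $K_{-1}(\Z G)\doteq\Z^{r_{-1}}$, and
\begin{align*}
\wt K_0(\Z G)&\doteq \Z^{r_0}\oplus\mathcal N\oplus\bigoplus_{m\in I}\mathcal C^+_{2m'}\oplus\bigoplus_{(a,b)}\overline{\mathcal C}^{\,+}_{4h},\\
\Wh(G)&\doteq \Z^{r_1}\oplus\mathcal N\oplus\bigoplus_{(a,b),\ ab\neq0}\overline{\mathcal C}^{\,-}_{4h}\oplus\bigoplus_{(a,b)}\ \bigoplus_{k\mid h,\ k<a}\mathcal D^-_{4k}.
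\end{align*}
With sums taken over the pairs $(k,s)$ of positive integers for which $ks\in I$, the ranks are
\begin{align*}
r_{-1}&=\sum_{k\text{ odd}}\kappa^+_{2k}+\sum\bigl(\lfloor s/2\rfloor+1\bigr)\kappa^+_{4k},\qquad\qquad
r_0=\sum(s-2)_+\,\kappa^-_{4k},\\
r_1&=\sum_{k\text{ odd}}w_{2k}+\sum\bigl(\lfloor s/2\rfloor+1\bigr)w_{4k}+\sum(s-4)_+\,\kappa^+_{4k}.
\end{align*}
\end{thm}

\begin{thm}\label{th:s2}
Let $G=B_n(\St)$, and let $(m,\epsilon)$ run over the four pairs $(n,+)$, $(n-1,+)$, $(n-1,-)$ and $(n-2,+)$. Then $K_{-1}(\Z G)\doteq\Z^{r_{-1}}$, and
\[
\wt K_0(\Z G)\doteq\Z^{r_0}\oplus\mathcal N\oplus\bigoplus_{(m,\epsilon)}\mathcal C^{\epsilon}_{2m},\qquad
\Wh(G)\doteq\Z^{r_1}\oplus\mathcal N\oplus\bigoplus_{(m,\epsilon)}\ \bigoplus_{k\mid m,\ k<m}\mathcal D^{\epsilon}_{2k}.
\]
With sums taken over $(m,\epsilon)$ and the divisors $k$ of $m$, the ranks are
\[
r_{-1}=\sum\kappa^\epsilon_{2k},\qquad r_0=\sum_{k\leq m/2}\kappa^\epsilon_{2k},\qquad r_1=\sum_{\epsilon=+}w_{2k}+\sum_{k\leq m/3}\kappa^{-\epsilon}_{2k}.
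\]
\end{thm}

For $B_4(\St)$ we find $K_{-1}\doteq\Z$, $\wt K_0\doteq0$ and $\Wh\doteq\Z$, in agreement with~\cite{GJM}. New phenomena appear for larger $n$. If $\ell$ is an odd prime then $\mathcal D_{2\ell}=\mathcal C_{2\ell}$, and this group maps onto the odd part of the class group of $\Q(\zeta_\ell)$. We thus obtain:

\begin{cor}\mbox{}
\begin{enumerate}[(a)]
\item For $q=0,1$, the odd torsion of $\Wh_q(B_n(M))$ is finite if and only if no element of $I$ has the square of an odd prime as a proper divisor. It is infinite for the first time when $n=18$.
\item If the odd prime $\ell$ is a proper divisor of $n-1$, then the odd part of the class group of $\Q(\zeta_\ell)$ embeds in $\Wh(B_n(\St))$. For example, $\Wh(B_{75}(\St))$ has elements of order $37$.
\end{enumerate}
\end{cor}

In Section~\ref{sec:finite}, we express $\Wh^{\mathrm{fin}}_q(G)$ in terms of the action of a circle of rotations on $D_n(M)$, and in Section~\ref{sec:cyclic} we compute the relevant coefficients. In Section~\ref{sec:fin}, we determine $\Wh^{\mathrm{fin}}_q(G)[\frac12]$. Its rank is an instance of L\"uck's Chern character~\cite{L}. Its torsion is carried by tori of commuting half twists, an idea suggested by the stable splitting of the Artin braid groups~\cite{BP}. Theorem~\ref{th:nil} is proved in Section~\ref{sec:nil}. We use the conductor method of Bass and Murthy~\cite{BM} there, in a form that is natural enough to be applied to all virtually cyclic subgroups at once, so that their conjugacy classes need not be listed. For the Nil groups of a single finite group, see~\cite{H,CMPT}; we make no claim of priority for our estimates in that special case.

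\section{Finite subgroups of $B_n(M)$ and rotations}\label{sec:finite}

Let $\bK$ be the non-connective $K$-theory of integral groupoid rings, with its equivariant homology theory~\cite{DL}. Let $\bW(\mathcal G)$ be the cofibre of $B\mathcal G_+\wedge\bK(\Z)\to\bK(\Z\mathcal G)$, \emph{with $2$ inverted}. Then $\Wh^{\mathrm{fin}}_q(G)[\frac12]=H^G_q(\underline EG;\bW)$. A finite group is \emph{$p$-hyperelementary} if it has a normal cyclic subgroup of order prime to $p$ and of $p$-power index. We shall use Dress induction in the following form.

\begin{thm}[\cite{BL}]\label{th:dress}
Let $\Gamma\to Q$ be a homomorphism to a finite group, and let $\mathcal F$ be the family of subgroups of $\Gamma$ with $p$-hyperelementary image. Then $H_*^\Gamma(E_{\mathcal F}\Gamma;\bK)\to K_*(\Z\Gamma)$ becomes an isomorphism after localisation at $p$.
\end{thm}

The group $\St[3]$ of unit quaternions acts on $X=D_n(M)$ through $SO(3)$. Let $\T\subset\St[3]$ be the circle of unit complex numbers, and let $\mu_N\subset\T$ be its subgroup of order $N$. The quaternion $j$ normalises $\T$ and inverts it.

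The covering of $X$ whose group is the mapping class group $G/\Z_2$ is the space of marked configurations. It is a principal bundle over Teichm\"uller space, with group $SO(3)$ if $M=\rp$ and $PSL_2(\C)$ if $M=\St$. Hence $\St[3]$ acts freely on the universal covering $\wt X$, and $E=\wt X/\St[3]$ is Teichm\"uller space, or a bundle of hyperbolic $3$-spaces over it. By~\cite{Ke}, applied to the orientation covering if $M=\rp$, the space $E$ is a model for $\underline EG$.

\begin{lem}\label{lem:finite}
Every finite subgroup of $G$ embeds in $\St[3]$, and is cyclic if it is $p$-hyperelementary for some odd $p$. If $C$ is a non-central finite cyclic subgroup, then its normaliser acts on it by $\pm1$, and its centraliser is the quotient of $\pi_1(Y)$ by the class of a $\T$-orbit, where $Y$ is a component of the fixed set of $\mu_{|C|}$ in $X$.
\end{lem}

\begin{proof}
A finite subgroup fixes a point of $E$, and acts on the fibre above it through an embedding $\theta$ in $\St[3]$. The second assertion follows from the list of finite subgroups of $\St[3]$. Since $E^C$ is connected, $\theta\colon C\to\St[3]$ is well defined up to conjugacy, and we may suppose that $\theta(C)\subset\T$. The only conjugates of an element of $\T$ that lie in $\T$ are itself and its inverse, which gives the action of the normaliser. Finally, $\{x\in\wt X\mid cx=\theta(c)x\text{ for all }c\in C\}$ is a principal $\T$-bundle over the contractible space $E^C$, and its quotient by the centraliser of $C$ is a component of $X^{\theta(C)}$.
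\end{proof}

For a $\T$-space $Y$ over $X$, let $\wt Y$ be the pull-back of $\wt X$, and set
\[
W_q(Y)=H^G_q(\wt Y/\T;\bW).
\]
Thus $W_q(\T/\mu_N)=\Wh_q(\mu_N)[\frac12]$ for $q\leq 1$. The element $j$ acts on $W_q(X)$ as an involution.

\begin{prop}\label{prop:circle}
We have $\Wh_q^{\mathrm{fin}}(G)[\frac12]\cong W_q(X)^+$.
\end{prop}

\begin{proof}
The space $\wt X/\T$ is an $\St$-bundle over $E$ on which $j$ acts antipodally. Let $E'=(\wt X/\T)\times_{\Z_2}E\Z_2$, so that $H^G_q(E';\bW)=W_q(X)^+$. The fixed set in $E'$ of a finite subgroup is empty if the subgroup is not cyclic, contractible if it is cyclic and non-central, and homotopy equivalent to $\rp$ if it is central. So the map from $E'$ to the classifying space for the finite cyclic subgroups is a $\Zh$-homology equivalence on all fixed sets. By Theorem~\ref{th:dress} and Lemma~\ref{lem:finite}, this classifying space has the same $\bW$-homology as $\underline EG$.
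\end{proof}

We shall filter $W_*$ by isotropy groups. For $N$ even, let $\mathcal F_N$ be the family of finite subgroups $H\subset \T$ such that $|H\mu_2|\leq N$, and let $\Phi_N$ be the spectrum with homotopy groups $H_*^{\mu_N}(\mathrm{pt},E\mathcal F_{N-2};\bW)$. For a pair $(Y,B)$, multiplication by the spaces $E\mathcal F_N$ gives a finite filtration of the spectrum that defines $W_*(Y,B)$. Its quotient $Q_N$ depends only on the fixed sets of $\mu_N$, and there is a spectral sequence
\begin{equation}\label{eq:ss}
H_s^{\T/\mu_N}(Y^{\mu_N},B^{\mu_N};\pi_t\Phi_N)\Longrightarrow\pi_{s+t}Q_N.
\end{equation}
The left-hand side is Borel homology, with constant coefficients because $\T$ is connected.

If $Y=\T\times_\mu F$ with $\mu$ finite, then the induction structure gives $W_*(Y)=H^\mu_*(F;\bW)$. This theory is represented by a genuine $\mu$-spectrum (see~\cite{Bar}), so equivariant stable maps and the Burnside ring act on it. The idempotents of the Burnside ring have two consequences for such a $Y$. First, the filtration splits rationally:
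\begin{equation}\label{eq:rat}
W_q(Y)\otimes\Q\cong\bigoplus_{N,s}H_s(Y^{\mu_N}/\T;\Q)\otimes\pi_{q-s}\Phi_N.
\end{equation}
Secondly, if $\mathcal O$ is the family of subgroups of order not divisible by $4$, then since $2$ is invertible,
\begin{equation}\label{eq:parity}
W_q(Y)\cong W_q(Y\times E\mathcal O)\oplus\overline W_q(Y^{\mu_4}),\quad\text{where } \overline W_q(Y)=W_q(Y,Y\times E\mathcal O).
\end{equation}
The filtration quotients of $\overline W$ are the $Q_N$ with $4\mid N$, and $\overline W_q(\T/\mu_{4h})$ is the cokernel of the split injection $\Wh_q(\mu_{2h'})[\frac12]\to\Wh_q(\mu_{4h})[\frac12]$.

\section{Lower $K$-theory of finite cyclic groups}\label{sec:cyclic}

If $C$ is finite cyclic, then $\Wh(C)$ and $K_{-1}(\Z C)$ are free of finite rank, $\wt K_0(\Z C)$ is finite, and the lower groups vanish~\cite{C,O}. All of these groups are trivial if $C=\Z_2$.

\begin{prop}\label{prop:phi}
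The groups $\pi_t\Phi_N$ vanish for $t\leq-2$, and for $t\leq1$ if $N=2$. Further:
\begin{enumerate}[(a)]
\item $\pi_{-1}\Phi_N$ is a free $\Zh$-module, whose eigenspaces have ranks $\kappa_N^\pm$.
\item $\pi_0\Phi_N\cong\mathcal D_N$.
\item $\pi_1\Phi_N\otimes\Q$ has dimension $w_N$, and inversion acts trivially on it.
\end{enumerate}
\end{prop}

\begin{proof}
The vanishing statements follow from the facts just recalled. Let $C=\mu_N$. By~\cite{C},
\[
K_{-1}(\Z C)=\operatorname{coker}\Bigl(K_0(\Q C)\oplus\bigoplus_{\ell\mid N}K_0(\widehat\Z_\ell C)\longrightarrow\bigoplus_{\ell\mid N}K_0(\widehat\Q_\ell C)\Bigr),
\]
and further primes $\ell$ may be included without changing the result. Rationally, the factor $\Q(\zeta_d)$ of $\Q C$, $d\geq3$, contributes to $K_{-1}$ the reduced permutation module on the primes dividing $d$. It contributes to $\Wh$ its units, which have rank $\varphi(d)/2-1$ and are real up to finite index. Dividing out by the induced elements leaves the $d$ with $\operatorname{lcm}(d,2)=N$. This proves the statements about ranks.

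Now localise at an odd prime $p$. We obtain $\Phi_N$ by successively coning off the subgroups of $\mu_{N/\ell}$, for the primes $\ell$ dividing $N/2$. If $\ell\neq p$, this splits off the image of induction by means of an idempotent. Moreover $\ell\,(g\cdot\ind x)=\ind(g^\ell\cdot x)$, so the corresponding products in~\eqref{eq:CD} are redundant. It thus suffices to consider the step $\ell=p$. Let $C'=\mu_{N/p}$.

The $1$-skeleton of $E(C/C')$ may be taken to be a circle. Its $C$-equivariant homology in degree $q$ is $\Wh_q(C')\oplus\Wh_{q-1}(C')$. The map to $\Wh_q(C)$ is induced by a homomorphism $C'\times\Z\to C$ that sends the generator of $\Z$ to $g$, so it is $(y,x)\mapsto\ind y+g\cdot\ind x$. It is injective for $q=-1$, since $\res\circ\ind=p$. The remaining cells give cells of dimension at least $3$ in the cone, and do not affect $\pi_{-1}$ or $\pi_0$. This proves~(b), and shows that $\pi_{-1}\Phi_N$ is a summand of the cokernel of $\ind\colon K_{-1}(\Z C')\to K_{-1}(\Z C)$.

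It remains to show that this map is split injective. The formula above identifies $K_{-1}(\Z C)$ with $H^1$ of a graph. Its vertices are the factors of $\Q C$ and of the $\widehat\Z_\ell C$, and its edges are the factors of the $\widehat\Q_\ell C$. Induction is the pull-back by the map of graphs given by restriction of characters. In the graph of $C'$, a path of length two from $\Q(\zeta_{d_1})$ to $\Q(\zeta_{d_2})$ is given by two $\ell$-adic characters, of orders $d_1$ and $d_2$, that agree on the elements of order prime to $\ell$. They extend to characters of $C$, of orders $pd_1$ and $pd_2$, with the same property. So every loop lifts to a loop, the map of graphs is onto on $H_1$, and (a) follows.
\end{proof}

\section{Contribution of the finite subgroups}\label{sec:fin}

\subsection{Configurations in an annulus}

Let $\nu=2$ if $M=\St$ and $\nu=4$ if $M=\rp$. Let $\lambda\in\T$ act on $\C^*$ and on $\St[1]$ by multiplication by $\lambda^\nu$. Let $j$ act by $w\mapsto w^{-1}$ if $\nu=2$, and by $w\mapsto\overline w$ if $\nu=4$. In this subsection we set $\epsilon=+$ and $W'=W$ in the first case, and $\epsilon=-$ and $W'=\overline W$ in the second. The spaces that we shall meet are
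\[
Y_{a,b}=D_a(\C^*)\times D_b(\St[1]),\qquad(a,b)\neq(0,0),
\]
with $b=0$ if $\nu=2$. Let $h=\gcd(a,b)$. The fixed set of $\mu_{\nu k}$ is empty unless $k\mid h$, in which case $w\mapsto w^k$ identifies it with $Y_{a/k,b/k}$.

The pairs of regular polygons inscribed in the unit circle form a subspace $B_{a,b}$, which is a circle if $ab=0$ and a torus otherwise. Taking the argument of the product of the points in each factor gives a retraction onto $B_{a,b}$ that commutes with $\T$ and $j$. A change of coordinates on the torus shows that $B_{a,b}=\T/\mu_{\nu h}\times\St[1]$ if $ab\neq0$, where $\T$ acts trivially on $\St[1]$ and $j$ reflects it. If $ab=0$ then $B_{a,b}=\T/\mu_{\nu h}$.

If $a\geq2$, let $\sigma\in H_1(Y_{a,b})$ be the class of a half twist of two nearby points, and let $\widehat\sigma\in H_2(Y_{a,b})$ be the class of the torus that it sweeps out under $\T/\mu_\nu$.

\begin{lem}\label{lem:hom}
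Let $(Y,B)=(Y_{a,b},B_{a,b})$. If $a\leq1$ then $B\to Y$ is a homotopy equivalence. If $a\geq2$ then:
\begin{enumerate}[(a)]
\item there exists $\omega\in H^2(Y,B;\Zh)$ such that $\omega(\widehat\sigma)=\pm1$ and $j^*\omega=-\epsilon\omega$.
\item the module $H_s^{\T/\mu_\nu}(Y,B;\Zh)$ is zero for $s=0$, free of rank one for $s=1$, and free for $s=2$.
\end{enumerate}
In all cases, for $s\leq2$, the dimension of $H_s(Y/\T;\Q)$ is $\min((a-s)_+,1)$ if $b=0$. If $b\geq1$, it is $1$, $\min(a,2)$ and $\min((a-1)_+,2)$ for $s=0,1,2$. In these three degrees, $j$ acts by $+,+,-$ if $\nu=2$, and by $+,-,+$ if $\nu=4$.
\end{lem}

\begin{proof}
The space $D_b(\St[1])$ deformation retracts onto its regular polygons, which proves the first statement. By Goryunov~\cite{Go},
\[
H^s(D_a(\C^*))\cong\bigoplus_{i=0}^aH^{s-i}(D_{a-i}(\C)).
\]
For $r\geq 2$, the group $H_1(D_r(\C))$ is infinite cyclic and $H_2(D_r(\C))$ has order at most $2$~\cite{Ar}. So $H_s(D_a(\C^*);\Zh)$ is free for $s\leq2$, of rank $1$, $\min(a,2)$ and $\min((a-1)_+,2)$ respectively. Since $Y$ maps equivariantly to an orbit, its rational homology is that of $Y/\T\times\St[1]$. This gives the dimensions.

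Write $[f]$ for the class in $H^1$ of a function $f$ with values in $\C^*$, and consider the following classes on $D_a(\C^*)$:
\[
u=\Bigl[\prod_iw_i\Bigr],\qquad \delta=\Bigl[\prod_{i<l}\frac{(w_i-w_l)^2}{w_iw_l}\Bigr],\qquad\omega=\sum_{i\neq l}[w_i]\cup[w_i-w_l].
\]
The last is integral, since it is the transfer of $[w_1]\cup[\prod_{l\neq1}(w_1-w_l)]$ from the covering in which one point is marked. It vanishes on $B$, whose image in $D_a(\C^*)$ is a circle. On a full rotation, all the $[w_i]$ and $[w_i-w_l]$ take the value $1$. On the square of the half twist of $w_1$ and $w_2$, the class $[w_1-w_2]$ takes the value $1$ and the others vanish. So $\omega(2\widehat\sigma)=\pm2$.

For $a\geq3$, the classes $\omega$ and $u\cup\delta$ are independent. Indeed, only the second is non-zero on the torus obtained by performing a half twist while a third point turns about the origin. So $u$ and $\delta$ span $H^1$, and $\omega$ and $u\cup\delta$ span $H^2$, over $\Q$. Inversion sends $(u,\delta,\omega)$ to $(-u,\delta,-\omega)$, and conjugation sends it to $(-u,-\delta,\omega)$. This proves~(a). It also gives the signs, since $H^*(Y/\T;\Q)$ injects into $H^*(Y;\Q)$ and $\delta$ comes from $Y/\T$.

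For~(b), $H_1(Y,B)$ is freely generated by $\sigma$. The Gysin sequence shows that the Borel homology is $H_1(Y,B)$ in degree $1$ and $H_2(Y,B)/\ang{\widehat\sigma}$ in degree $2$. Over $\Zh$, the module $H_2(Y,B)$ is free, and $\widehat\sigma$ generates a summand by~(a).
\end{proof}

The key result of this section is the following.

\begin{prop}\label{prop:key}
Let $(Y,B)=(Y_{a,b},B_{a,b})$. Then $W'_q(Y)\cong W'_q(B)\oplus W'_q(Y,B)$, compatibly with $j$. The group $W'_{-1}(Y,B)$ is trivial, $W'_0(Y,B)$ is a free $\Zh$-module, and the torsion subgroup of $W'_1(Y,B)$ is isomorphic to
\[
\mathcal D=\bigoplus_{k\mid h,\ k<a}\mathcal D_{\nu k},
\]
on which $j$ acts as $\epsilon$ times inversion.
\end{prop}

\begin{proof}
The splitting is given by the retraction. We first bound the torsion from above, and then show that the bound is attained.

By Lemma~\ref{lem:hom}, the filtration quotient $Q_{\nu k}$ of $W'_*(Y,B)$ is trivial unless $k\mid h$ and $k<a$. For such a $k$, the spectral sequence~\eqref{eq:ss}, Lemma~\ref{lem:hom}(b) and Proposition~\ref{prop:phi} show that $\pi_qQ_{\nu k}=0$ for $q<0$, that $\pi_0Q_{\nu k}\cong\pi_{-1}\Phi_{\nu k}$ is free, and that $\pi_1Q_{\nu k}$ is an extension of a free module by a quotient of $\mathcal D_{\nu k}$. The filtration splits rationally, so its connecting homomorphisms take values in torsion subgroups. By induction along the filtration, $W'_{-1}(Y,B)=0$, the module $W'_0(Y,B)$ is free, and the torsion subgroup of $W'_1(Y,B)$ has order at most $|\mathcal D|$.

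For each such $k$, we now construct homomorphisms
\[
\mathcal D_{\nu k}\xrightarrow{\ \iota_k\ }W'_1(Y,B)\xrightarrow{\ \rho_k\ }\mathcal D_{\nu k}.
\]
Set $\mu=\mu_{\nu h}$ and $H=\mu_{\nu k}$, and write $Y=\T\times_\mu F$, where $F$ is the fibre of $Y\to B\to\T/\mu$ above the identity.

Since $a\geq2k$, there is an $H$-invariant configuration in $F$ that contains $k$ pairs of nearby points, permuted cyclically by $H$. Twisting each pair independently, while keeping the product of its two points constant, we obtain an $H$-map $(\St[1])^k\to F$. Let $R$ be the real regular representation of $H/\mu_\nu$. The normal bundle of $(\St[1])^k$ in $\C^k$ is trivial with fibre $R$. The Pontryagin--Thom construction therefore gives a stable $H$-map $S^R\to(\St[1])^k_+$, which on $H$-fixed sets is the fundamental class of the diagonal circle. In $Y^H=Y_{a/k,b/k}$, this circle represents $\sigma$.

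Consider the isotropy filtration of the reduced $H$-equivariant $W'$-homology of $S^R$. Its top quotient is $S^1\wedge\Phi_{\nu k}$. The others are the spectra $(S^l\wedge\Phi_{\nu k/l})_{h\Z_l}$, where $l\mid k$, $l\geq2$, and $\Z_l$ permutes the coordinates of $S^l$. They have no homotopy in degrees at most $1$. For $l\geq3$ this is by connectivity. For $l=2$ it is because $\Z_2$ acts with degree $-1$ on $S^2$ and trivially on $\pi_*\Phi_{\nu k/2}$. So the homology of $S^R$ in degree $1$ is $\pi_0\Phi_{\nu k}=\mathcal D_{\nu k}$. Mapping to $F$ and inducing from $H$ to $\mu$ defines $\iota_k$.

The circle $\T/H$ is an equivariantly framed $\mu$-manifold, so there is a stable $\mu$-map $S^1\to(\T/H)_+$. The groups $\mu$ and $H$ have commuting free actions on $F\times\T$, with quotients $Y$ and $F\times\T/H$. So the induction structure gives a transfer
\[
H^\mu_1(F;\bW)\longrightarrow H^\mu_2(F\times\T/H;\bW)\cong H_2^H(Y;\bW),
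\]
and likewise for the pair $(Y,B)$ and for $\overline W$. We define $\rho_k$ by composing this transfer with the projection onto the top quotient of the isotropy filtration, and then with the evaluation of the class $\omega$ of $Y^H$:
\[
\pi_2\bigl((Y^H/B^H)\wedge\Phi_{\nu k}\bigr)\xrightarrow{\ \omega\ }\pi_0(H\Z\wedge\Phi_{\nu k})=\pi_0\Phi_{\nu k}.
\]
The last equality holds because the first two stable stems are $2$-groups and $\pi_t\Phi_{\nu k}=0$ for $t\leq-2$.

The map $\iota_l$ factors through a space whose isotropy groups lie in $\mu_{\nu l}$, so $\rho_k\iota_l=0$ unless $k\mid l$. Since $H$ acts trivially on $\T/H$, the transfer of $\iota_k(x)$ is obtained by taking the product with the fundamental class of $\T/H$. Its image in the top quotient is thus carried by the torus $\widehat\sigma$, and has leading term $\pm\widehat\sigma\otimes x$ for the skeletal filtration. As $\omega$ vanishes on the $1$-skeleton, $\rho_k\iota_k=\pm1$ by Lemma~\ref{lem:hom}(a). So the matrix $(\rho_k\iota_l)$ is triangular and invertible. By the upper bound, $(\rho_k)$ maps the torsion subgroup isomorphically onto $\mathcal D$.

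Finally, $j$ reverses the framing of $\T/H$, multiplies $\omega$ by $-\epsilon$, and inverts $H$. This gives its action on $\mathcal D$.
\end{proof}

\subsection{The case of $B_n(\St)$}

In the next two proofs we use Theorem~\ref{th:nil}, whose proof in Section~\ref{sec:nil} is independent of them. In view of~\eqref{eq:split} and Proposition~\ref{prop:circle}, we must find the rank and the torsion subgroup of $W_q(X)^+$.

\begin{proof}[Proof of Theorem~\ref{th:s2}]
Partition $X$ according to which of the two poles are occupied. We obtain a map
\[
Y_{n,0}\amalg Y_{n-1,0}\amalg Y_{n-1,0}\amalg Y_{n-2,0}\longrightarrow X
\]
that is a homeomorphism on the fixed sets of $\mu_N$ for $N\geq4$. Since $\pi_t\Phi_2=0$ for $t\leq1$, it induces an isomorphism on $W_q$ for $q\leq1$. The element $j$ exchanges the two middle terms and preserves the other two. Hence $W_q(X)^+\cong\bigoplus_{(m,\epsilon)}W_q(Y_{m,0})^\epsilon$.

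Now $W_q(B_{m,0})=\Wh_q(\Z_{2m})[\frac12]$ is torsion free for $q=\pm1$, and is $\mathcal C_{2m}$ for $q=0$. Proposition~\ref{prop:key} then gives the torsion subgroups. The ranks follow from~\eqref{eq:rat}, Proposition~\ref{prop:phi} and Lemma~\ref{lem:hom}, applied to the fixed sets $Y_{m/k,0}$.
\end{proof}

\subsection{The case of $B_n(\rp)$}

The complement in $\rp$ of the point fixed by $\T$ is an open M\"obius band $\mathbb M$.

\begin{lem}\label{lem:mob}
For $r\geq1$, the space $D_r(\mathbb M)$ has the $\Zh$-homology of a circle.
\end{lem}

\begin{proof}
The space $D_r(\mathbb M)$ retracts onto the circle of regular polygons in the core of $\mathbb M$. By McDuff~\cite{McD}, its homology injects into that of a component $\Gamma$ of the space of compactly supported sections of the fibrewise one-point compactification of the tangent bundle. Projecting $\mathbb M$ onto its core, we may regard these as sections of a bundle over a circle with fibre $\Omega\St$. The monodromy $\tau$ reverses loops and reflects $\St$. A reflection acts by $-1$ on $\pi_2(\St)$, and trivially on the higher homotopy groups, whose elements factor through the Hopf map. So $1-\tau$ is $0$ on $\pi_1(\Omega\St)$, and $2$ on $\pi_i(\Omega\St)$ for $i\geq2$. By the exact sequence of evaluation at a point, $\pi_1(\Gamma)$ is an extension of $\Z$ by $\Z_2$, and the higher homotopy groups of $\Gamma$ are finite $2$-groups. Hence $\Gamma$ has the $\Zh$-homology of a circle, and the result follows.
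\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rp}]
As for the sphere, $W_q(X)\cong\bigoplus_{m\in I}W_q(D_m(\mathbb M))$ for $q\leq1$, and now $j$ preserves both summands. Let $Y=D_m(\mathbb M)$. Projecting onto the core and multiplying the $m$ points gives an equivariant retraction of $Y$ onto the orbit $\T/\mu_{4m}$ of regular polygons. So~\eqref{eq:rat} and~\eqref{eq:parity} apply.

If $k$ is odd, then $Y^{\mu_{2k}}$ is empty unless $k\mid m$, in which case it is homeomorphic to $D_{m/k}(\mathbb M)$. By Lemma~\ref{lem:mob}, its retraction onto the orbit is a $\Zh$-homology equivalence. It follows from~\eqref{eq:ss} that
\[
W_q(Y\times E\mathcal O)\cong W_q(\T/\mu_{4m}\times E\mathcal O)\cong\Wh_q(\Z_{2m'})[\tfrac12].
\]
The half turn that generates $\mu_4/\mu_2$ fixes the core of $\mathbb M$ pointwise, and acts freely on the complementary annulus. Hence $Y^{\mu_4}=\coprod_{2a+b=m}Y_{a,b}$, with $\nu=4$. We have
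\[
\overline W_q(B_{a,b})^+\cong\overline W_q(\T/\mu_{4h})^+\oplus\overline W_{q-1}(\T/\mu_{4h})^-,
\]
where the second summand is omitted if $ab=0$. The torsion of this group is $\overline{\mathcal C}^{\,+}_{4h}$ for $q=0$, and is $\overline{\mathcal C}^{\,-}_{4h}$ for $q=1$ if $ab\neq0$. Together with Proposition~\ref{prop:key}, this gives the torsion subgroups in the statement.

For the ranks, let $m=ks$. If $k$ is odd, then $Y^{\mu_{2k}}/\T$ is rationally acyclic. The space $Y^{\mu_{4k}}$ is the union of the $Y_{a,b}$ with $2a+b=s$. Adding up the dimensions in Lemma~\ref{lem:hom}, the Betti numbers of $Y^{\mu_{4k}}/\T$ in degrees $0$, $1$ and $2$ are $\lfloor s/2\rfloor+1$, $(s-2)_+$ and $(s-4)_+$, and $j$ acts by $+,-,+$. The ranks now follow from~\eqref{eq:rat} and Proposition~\ref{prop:phi}.
\end{proof}

\section{Contribution of the infinite virtually cyclic subgroups}\label{sec:nil}

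In this section we prove Theorem~\ref{th:nil}. Fix an odd prime $p$, and let $\Zp$ denote the $p$-adic integers. For $\Gamma\subset G$, write $\Nil_q(\Gamma)=H^\Gamma_q(\underline{\underline E}\Gamma,\underline E\Gamma;\bK)$. If $C$ is finite, then $\Nil_q(C\times\Z)$ is the sum of two copies of $NK_q(\Z C)$, one for each end of $\Z$. Recall also that $NK_q(\Z C)_{(p)}=NK_q(\Z_{(p)}C)$~\cite{W1}.

\subsection{An upper bound for the exponent}

\begin{prop}\label{prop:upper}
Let $\Gamma\subset G$ and $e\geq1$. Suppose that $\Gamma$ has no subgroup isomorphic to $\Z_{p^{e+1}}\times\Z$. Then $\Nil_q(\Gamma)_{(p)}$ is trivial for $q<0$, and is annihilated by $p^{e-1}$ for $q=0,1$.
\end{prop}

\begin{proof}
\emph{Step 1: reduction to Abelian subgroups.} Let $\mathcal A$ be the family generated by the subgroups $C\times\Z$ of $\Gamma$ with $C$ finite cyclic, and let $\mathcal A_0$ consist of its finite members. For a coefficient spectrum $\mathbf E$, set
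\[
h_q(\mathbf E)=H^\Gamma_q(E_{\mathcal A}\Gamma,E_{\mathcal A_0}\Gamma;\mathbf E).
\]
We claim that $\Nil_q(\Gamma)_{(p)}\cong h_q(\bK)_{(p)}$.

By~\cite{DQR}, only the finite subgroups and those of the form $V=F\rtimes\Z$ are needed to compute $\Nil_q(\Gamma)$. Apply Theorem~\ref{th:dress} to the quotient of $V$ by a central infinite cyclic subgroup. The preimage of a $p$-hyperelementary subgroup $H$ has the form $C\rtimes\Z$, where $C$ embeds in $H$. By Lemma~\ref{lem:finite}, $C$ is cyclic and $H$ acts on it by $\pm1$. The Sylow $2$-subgroup of $H$ is central, so this action is trivial, and the preimage belongs to $\mathcal A$. Similarly, the finite subgroups may be replaced by the finite cyclic ones. Finally, the classifying space of a union of two families is the homotopy pushout of their classifying spaces over that of their intersection. The claim follows.

\emph{Step 2: change of coefficients.} For $V\in\mathcal A$, let $A=\Z_{(p)}V$, and let $\wt A$ be its integral closure in $\Q V$. Let $\Lambda\subset\wt\Lambda$ be their $p$-adic completions, and let $\rr$ and $\wt\rr$ be the radicals of the ideal $(p)$ in these rings. All of them are natural in $V$. Since $V$ is Abelian, we may extend the scalars of the linear category of $\Gamma/V$ from $\Z V$ to any of these rings, and so obtain spectra over the orbit category.

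If $V=C\times\ang t$, then each of $\wt A$, $\Lambda/\rr$ and $\wt\Lambda/\wt\rr$ is the ring of Laurent polynomials over the corresponding ring for $C$, which is regular. So $h_*$ vanishes on their $K$-theory. Since $A[1/p]=\wt A[1/p]$ and $\Lambda[1/p]=\wt\Lambda[1/p]$, the localisation--completion squares identify the fibre of $\bK(A)\to\bK(\wt A)$ with that of $\bK(\Lambda)\to\bK(\wt\Lambda)$. Hence $\Nil_q(\Gamma)_{(p)}\cong h_q(\mathbf T)$, where $\mathbf T$ is the fibre of
\[
\bK(\Lambda,\rr)\longrightarrow\bK(\wt\Lambda,\wt\rr).
\]
The ring $\wt\Lambda$ is regular. The Mayer--Vietoris sequence for the common ideal $p^e\wt\Lambda$ shows that $\Lambda$ has no negative $K$-groups either, because $K_0(\wt\Lambda)\to K_0(\wt\Lambda/p^e)$ is onto. By completeness, the two relative spectra therefore have no homotopy in degrees at most $0$. Their fundamental groups are $U=1+\rr$ and $\wt U=1+\wt\rr$. Thus $\mathbf T$ is connective, which proves the statement for $q<0$, and
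\[
\pi_0\mathbf T=\wt U/U,\qquad\pi_1\mathbf T=\operatorname{coker}\bigl(K_2(\Lambda,\rr)\to K_2(\wt\Lambda,\wt\rr)\bigr).
\]

\emph{Step 3: $p^{e-1}$ annihilates these two groups.} The ring $\wt\Lambda$ is a product of rings $\Lambda_\chi$, indexed by the Galois orbits of $p$-adic characters $\chi$ of the torsion subgroup $C$ of $V$. Each $\Lambda_\chi$ is a quotient of $\Lambda$, and its units lift to units of $\Lambda$. Let $P$ be the Sylow $p$-subgroup of $C$. Its order is at most $p^e$ by hypothesis. Let $p^i$ be the order of $\chi|_P$.

If $i=0$, the sum of the elements of $P$ shows that $p^e\Lambda_\chi\subset\Lambda$. If $i\geq1$, choose $c\in P$ with $\chi(c)=\zeta_p$. The element $(c-1)\sum_{x\in\ker\chi|_P}x$ vanishes on the characters of $P$ of order other than $p^i$, so $p^{e-i}(\zeta_p-1)\Lambda_\chi\subset\Lambda$. Now let $u\in\wt U$ be supported in the factor $\Lambda_\chi$. For the valuation with $v(p)=1$, we have
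\[
v(u^p-1)\geq\min\bigl(p\,v(u-1),\,v(u-1)+1\bigr).
\]
If $i=0$ then $v(u^{p^{e-1}}-1)\geq e$. If $i\geq1$ then $v(u-1)\geq1/(p^{i-1}(p-1))$, whence $v(u^{p^{e-1}}-1)\geq e-i+1/(p-1)$. In both cases $u^{p^{e-1}}\in U$.

The group $K_2(\Lambda_\chi,\wt\rr)$ is generated by the Dennis--Stein symbols $\ang{x,y}$ with $x\in\wt\rr$, and these satisfy $\ang{x,y_1}\ang{x,y_2}=\ang{x,y_1+y_2-xy_1y_2}$~\cite[III.5]{W2}. Modulo $\wt\rr$, every element is a sum of units, so this relation allows us to suppose that $y$ is a unit. Then, up to sign, the symbol is the product $\{u,y\}$, where $u=1-xy$. Its $p^{e-1}$-th power is $\{u^{p^{e-1}},y\}$, which comes from $K_2(\Lambda,\rr)$ because $u^{p^{e-1}}\in U$ and $y$ lifts to a unit of $\Lambda$.

\emph{Step 4: the extension problem.} Step~3 alone would only give the bound $p^{2e-2}$ in degree $1$. To improve it, let $\mathbf U$ be the summand of the fibre of $\Sigma^\infty BU\to\Sigma^\infty B\wt U$ on which the inversion of units acts by $-1$. This is natural in $V$, since $2$ is invertible. Inversion acts by $-1$ on $\pi_1^s(BU)=U$, and by $+1$ on $\pi^s_2(BU)$, which is the exterior square of $U$. The same holds for $\wt U$. So $\pi_0\mathbf U=\wt U/U$ and $\pi_1\mathbf U=0$.

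Let $\mathcal G$ be the transport groupoid of $\Gamma/V$. The commuting actions of $\mathcal G$ and of the units on free modules of rank one define a natural map
\[
\mathbf L=B\mathcal G_+\wedge\mathbf U\longrightarrow\mathbf T
\]
that is an isomorphism on $\pi_0$. Its cofibre has no homotopy in degrees at most $0$, and its $\pi_1$ is a quotient of $\pi_1\mathbf T$. Hence $h_0(\mathbf L)\to h_0(\mathbf T)$ is onto, and $h_1(\mathbf T)$ is generated by the images of $h_1(\mathbf L)$ and of the groups $\pi_1\mathbf T(\Gamma/V)$. Since $\pi_1\mathbf U=0$, the groups $h_0(\mathbf L)$ and $h_1(\mathbf L)$ are unchanged if we replace $\mathbf U$ by the Eilenberg--MacLane spectrum of $\wt U/U$. They are therefore homology groups of a complex of $\Z/p^{e-1}\Z$-modules. So $h_0(\mathbf T)$ and $h_1(\mathbf T)$ are generated by elements annihilated by $p^{e-1}$.
\end{proof}

\subsection{Realisation of the exponents}

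We shall use the following results of Alperin, Dennis, Oliver and Stein.

\begin{thm}[\cite{ADOS,O}]\label{th:ados}
Let $Q$ be a finite Abelian $p$-group, where $p$ is odd. Then $SK_1(\Z Q)$ is the cokernel of the norm residue map $K_2(\Zp Q)\to\bigoplus_\chi\operatorname{Im}\chi$, where $\chi$ runs over the characters of $Q$ up to Galois conjugacy. If $Q=\Z_{p^i}\times\Z_{p^i}$ with $i\geq1$, then its exponent is $p^{i-1}$.
\end{thm}

\begin{lem}\label{lem:element}
Let $C$ be a finite cyclic group whose Sylow $p$-subgroup $P$ has order $p^i>1$, and let $q\in\{0,1\}$. Then $NK_q(\Z_{(p)}C)$ has an element of order at least $p^{i-1}$ that is fixed by every automorphism of $C\times\ang t$ inducing the identity modulo $C$.
\end{lem}

\begin{proof}
We use the rings of Step~2, starting this time with $A=\Z_{(p)}C[t]$. Consider the boundary map $\partial\colon K_{q+1}(\wt\Lambda)\to K_q(A)$. If $y$ vanishes at $t=0$, then $\partial y\in NK_q(\Z_{(p)}C)$. Since $\wt A$ is a polynomial ring over a regular ring, the order of $\partial y$ is that of $y$ modulo the image of $K_{q+1}(\Lambda)$. We shall take $y$ in the factor of $\wt\Lambda$ given by the trivial character, which is the completion of $\Zp[t]$. The invariance is then automatic. To estimate the order, we may project $C$ onto $P$, and so suppose that $C=P$.

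For $q=0$, let $y=1+pt$. An element of $\Lambda$ that equals $1$ at all non-trivial characters is congruent to $1$ modulo $p^i$ at the trivial one. So $y$ has order at least $p^{i-1}$ modulo the units of $\Lambda$.

For $q=1$ and $0\leq l<i$, let $u_l=\exp(pt^{p^l})$ and $y_l=\ang{(1-u_l)/t,\,t}$. This symbol vanishes at $t=0$, and becomes $\{t,u_l\}^{\pm1}$ when $t$ is inverted. Send $t$ to a generator of the second factor of $Q=P\times\Z_{p^i}$. By Theorem~\ref{th:ados}, we obtain a homomorphism from the cokernel of $K_2(\Lambda)\to K_2(\wt\Lambda)$ to $SK_1(\Z Q)$. The image of $y_l$ in $\bigoplus_\chi\operatorname{Im}\chi$ is supported on the characters that are trivial on $P$. If $\chi(t)=\zeta$ has order $p^r$, where $1\leq r\leq i$, then by the Artin--Hasse formula the $\chi$-component is $\zeta^{\pm c}$, where
\[
c=p^{-r}\operatorname{Tr}(\log u_l(\zeta))=p^{1-r}\operatorname{Tr}(\zeta^{p^l}).
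\]
Thus $c=-1$ if $r=l+1$, and $c=0$ if $r>l+1$. So the $y_l$ generate the sum of the components that are trivial on $P$. By Theorem~\ref{th:ados}, some component has image of order $p^{i-1}$ in $SK_1(\Z Q)$. After applying an automorphism of $Q$, we may suppose that its character is trivial on $P$. Hence one of the $y_l$ has the required order.
\end{proof}

\begin{prop}\label{prop:vc}
Let $V\subset G$ be infinite virtually cyclic, and suppose that the Sylow $p$-subgroups of its maximal finite normal subgroup $F$ have order $p^i$, where $i\geq2$. Then for $q=0,1$, the group $\Nil_q(V)_{(p)}$ has a direct summand isomorphic to $\Z_{p^{i-1}}$.
\end{prop}

\begin{proof}
Since $p^2$ divides $|F|$, Lemma~\ref{lem:finite} shows that $F$ is cyclic or dicyclic. Let $C$ be its largest cyclic subgroup. The elements of $V$ that centralise $C$ and fix both ends form a normal subgroup $V_0\cong C\times\Z$. By Lemma~\ref{lem:finite}, it has index at most $2$ in the subgroup fixing both ends.

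Let $x\in\Nil_q(V_0)_{(p)}$ be the element of Lemma~\ref{lem:element}, taken in the first copy of $NK_q$. Then $\res\ind x$ is the sum of the conjugates of $x$ under $V/V_0$. The elements that fix the ends fix $x$, and the others send it into the second copy. So the first component of $\res\ind x$ is $x$ or $2x$, and $\ind x$ has order at least $p^{i-1}$. By Proposition~\ref{prop:upper}, this is the exponent of $\Nil_q(V)_{(p)}$. An element of maximal order in a bounded Abelian $p$-group generates a direct summand.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nil}]
The prime $p$ divides at most one element $m$ of $I$. By Lemma~\ref{lem:finite} and the description of the fixed sets in Section~\ref{sec:fin}, $G$ has a cyclic subgroup $P$ of order $p^i>1$ if and only if $p^i\mid m$. In this case, let $a=m/p^i$. The centraliser $Z$ of $P$ is the quotient of the $a$-string braid group of the annulus or of the M\"obius band by a central infinite cyclic subgroup. So it has virtual cohomological dimension $a-1$, and it is infinite if and only if $p^i<m$.

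Let $e$ be the largest integer $i\geq1$ for which $p^i$ is a proper divisor of an element of $I$, with $e=1$ if there is none. By Proposition~\ref{prop:upper}, $\Nil_q(G)_{(p)}$ vanishes for $q<0$. For $q=0,1$, it is a countable group annihilated by $p^{e-1}$, and hence a direct sum of cyclic groups. It thus suffices to show that for $2\leq i\leq e$, it has a direct summand that is an infinite sum of copies of $\Z_{p^{i-1}}$.

By~\cite{LW}, $\Nil_q(G)$ is a direct sum indexed by the conjugacy classes of commensurability classes of infinite cyclic subgroups. If the commensurator $V$ of such a subgroup is virtually cyclic, then the corresponding summand is $\Nil_q(V)$. This is the case for the subgroup generated by a pseudo-Anosov braid.

Let $P$ have order $p^i$, where $2\leq i\leq e$, so that $a\geq2$. Up to finite kernel and finite index, $Z$ is the mapping class group of the quotient orbifold $M/P$. This is a sphere with $a+2\geq4$ marked points, or a projective plane with $a+1\geq3$ marked points. So $Z$ contains two independent pseudo-Anosov elements. Let $G$ act on the curve graph of the punctured sphere, by way of the orientation covering if $M=\rp$. By~\cite[Section~5]{AMS}, there is a largest finite subgroup $F$ of $G$ normalised by $Z$, and there are infinitely many pseudo-Anosov elements $z\in Z$, no two of which have conjugate non-trivial powers, whose commensurators are the groups $F\times\ang z$.

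The group $F$ contains $P$, so it is cyclic or dicyclic. If it contained a cyclic subgroup of order $p^{i+1}$, then a finite-index subgroup of $Z$ would centralise it. This is impossible, because the centraliser of such a subgroup has virtual cohomological dimension $a/p-1<a-1$. So $P$ is the Sylow $p$-subgroup of $F$. By Proposition~\ref{prop:vc}, each $z$ contributes a summand $\Z_{p^{i-1}}$. This proves Theorem~\ref{th:nil}, and with it Theorems~\ref{th:rp} and~\ref{th:s2}.
\end{proof}

\begin{rem}
The $2$-primary torsion is not determined here. At the prime $2$, Dress induction only reduces the finite subgroups to the cyclic and dicyclic ones, so Proposition~\ref{prop:circle} and Step~1 of Proposition~\ref{prop:upper} are not available. The conjugacy classes of dicyclic subgroups of $B_n(\rp)$, which would enter such a computation, are studied in~\cite{GG5}.
\end{rem}

\begin{thebibliography}{CMPT}
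\small

\bibitem[ADOS]{ADOS} R.~C.~Alperin, R.~K.~Dennis, R.~Oliver and M.~R.~Stein, $SK_1$ of finite abelian groups, II, \emph{Invent. Math.} \textbf{87} (1987).

\bibitem[AMS]{AMS} Y.~Antol\'in, A.~Minasyan and A.~Sisto, Commensurating endomorphisms of acylindrically hyperbolic groups and applications, \emph{Groups Geom. Dyn.} \textbf{10} (2016).

\bibitem[Ar]{Ar} V.~I.~Arnol'd, On some topological invariants of algebraic functions, \emph{Trudy Moskov. Mat. Ob\v{s}\v{c}.} \textbf{21} (1970).

\bibitem[Ba]{Ba} A.~Bartels, On the domain of the assembly map in algebraic $K$-theory, \emph{Algebr. Geom. Topol.} \textbf{3} (2003).

\bibitem[BB]{BB} A.~Bartels and M.~Bestvina, The Farrell--Jones Conjecture for mapping class groups, \emph{Invent. Math.} \textbf{215} (2019).

\bibitem[BL]{BL} A.~Bartels and W.~L\"uck, Induction theorems and isomorphism conjectures for $K$- and $L$-theory, \emph{Forum Math.} \textbf{19} (2007).

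\bibitem[Bar]{Bar} C.~Barwick, Spectral Mackey functors and equivariant algebraic $K$-theory (I), \emph{Adv. Math.} \textbf{304} (2017).

\bibitem[BM]{BM} H.~Bass and M.~P.~Murthy, Grothendieck groups and Picard groups of abelian group rings, \emph{Ann. of Math.} \textbf{86} (1967).

\bibitem[BP]{BP} E.~H.~Brown and F.~P.~Peterson, On the stable decomposition of $\Omega^2S^{r+2}$, \emph{Trans. Amer. Math. Soc.} \textbf{243} (1978).

\bibitem[C]{C} D.~W.~Carter, Lower $K$-theory of finite groups, \emph{Comm. Algebra} \textbf{8} (1980).

\bibitem[CMPT]{CMPT} T.~Chinburg, M.~Morrow, G.~Pappas and M.~J.~Taylor, The Nil $K$-groups of finite groups, arXiv:2609.13908.

\bibitem[DL]{DL} J.~F.~Davis and W.~L\"uck, Spaces over a category and assembly maps in isomorphism conjectures in $K$- and $L$-theory, \emph{$K$-Theory} \textbf{15} (1998).

\bibitem[DQR]{DQR} J.~F.~Davis, F.~Quinn and H.~Reich, Algebraic $K$-theory over the infinite dihedral group: a controlled topology approach, \emph{J. Topol.} \textbf{4} (2011).

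\bibitem[FJ]{FJ} F.~T.~Farrell and L.~E.~Jones, Isomorphism conjectures in algebraic $K$-theory, \emph{J. Amer. Math. Soc.} \textbf{6} (1993).

\bibitem[GG1]{GG1} D.~L.~Gon\c{c}alves and J.~Guaschi, Classification of the virtually cyclic subgroups of the pure braid groups of the projective plane, \emph{J. Group Theory} \textbf{13} (2010), arXiv:0710.5940.

\bibitem[GG2]{GG2} D.~L.~Gon\c{c}alves and J.~Guaschi, The classification and the conjugacy classes of the finite subgroups of the sphere braid groups, \emph{Algebr. Geom. Topol.} \textbf{8} (2008).

\bibitem[GG3]{GG3} D.~L.~Gon\c{c}alves and J.~Guaschi, Surface braid groups and coverings, \emph{J. London Math. Soc.} \textbf{85} (2012).

\bibitem[GG4]{GG4} D.~L.~Gon\c{c}alves and J.~Guaschi, \emph{The classification of the virtually cyclic subgroups of the sphere braid groups}, SpringerBriefs in Mathematics, 2013.

\bibitem[GG5]{GG5} D.~L.~Gon\c{c}alves and J.~Guaschi, The structure of the finite subgroups of the braid groups of the real projective plane, arXiv:2611.17075.

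\bibitem[Go]{Go} V.~V.~Goryunov, Cohomology of the braid groups of the series $C$ and $D$ and certain stratifications, \emph{Funct. Anal. Appl.} \textbf{12} (1978).

\bibitem[GJ]{GJ} J.~Guaschi and D.~Juan-Pineda, Braid groups of the projective plane, mapping class groups of non-orientable surfaces and algebraic $K$-theory of their group rings, arXiv:2509.02195.

\bibitem[GJM]{GJM} J.~Guaschi, D.~Juan-Pineda and S.~Mill\'an-L\'opez, \emph{The lower algebraic $K$-theory of virtually cyclic subgroups of the braid groups of the sphere and of $\Z[B_4(\St)]$}, SpringerBriefs in Mathematics, 2018.

\bibitem[H]{H} D.~R.~Harmon, $NK_1$ of finite groups, \emph{Proc. Amer. Math. Soc.} \textbf{100} (1987).

\bibitem[JM]{JM} D.~Juan-Pineda and S.~Mill\'an-L\'opez, The Whitehead group and the lower algebraic $K$-theory of braid groups on $\St$ and $\rp$, \emph{Algebr. Geom. Topol.} \textbf{10} (2010).

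\bibitem[Ke]{Ke} S.~P.~Kerckhoff, The Nielsen realization problem, \emph{Ann. of Math.} \textbf{117} (1983).

\bibitem[L]{L} W.~L\"uck, Chern characters for proper equivariant homology theories and applications to $K$- and $L$-theory, \emph{J. Reine Angew. Math.} \textbf{543} (2002).

\bibitem[LW]{LW} W.~L\"uck and M.~Weiermann, On the classifying space of the family of virtually cyclic subgroups, \emph{Pure Appl. Math. Q.} \textbf{8} (2012).

\bibitem[McD]{McD} D.~McDuff, Configuration spaces of positive and negative particles, \emph{Topology} \textbf{14} (1975).

\bibitem[O]{O} R.~Oliver, \emph{Whitehead groups of finite groups}, London Math. Soc. Lecture Note Ser. \textbf{132}, 1988.

\bibitem[W1]{W1} C.~A.~Weibel, Mayer--Vietoris sequences and module structures on $NK_*$, Lecture Notes in Math. \textbf{854}, Springer, 1981.

\bibitem[W2]{W2} C.~A.~Weibel, \emph{The $K$-book}, Grad. Stud. Math. \textbf{145}, Amer. Math. Soc., 2013.

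\end{thebibliography}

\end{document}
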